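# A short proof that boldface resurrection is equiconsistent with a strongly uplifting cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins and Johnstone proved that the boldface resurrection axioms are equiconsistent with a strongly uplifting cardinal. We derive both directions of their theorem from one elementary lemma about end-extending predicates. A single iteration handles all four forcing classes. The proof uses no Laver function, Menas function, lottery sum, or lifting lemma for class forcing. As a by-product, the ordinary Solovay–Tennenbaum iteration of strongly uplifting length forces boldface c.c.c. resurrection over any ground model.

## 1. The theorem

The following definitions are from [HJ2]. All structures carry the relation $\in$, which we omit from the notation. Let $\kappa$ be inaccessible. By a *$\kappa$-model* we mean a transitive $M\models\mathrm{ZFC}$ of size $\kappa$ with $\kappa\in M$ and $M^{<\kappa}\subseteq M$.

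- $\kappa$ is *strongly uplifting* if for every $A\subseteq V_\kappa$ there are arbitrarily large inaccessible $\gamma$ and sets $A^*$ with $(V_\kappa,A)\prec(V_\gamma,A^*)$.
- $\kappa$ is *superstrongly unfoldable* if for every $a\in H_{\kappa^+}$ and every $\theta$ there are a $\kappa$-model $M\ni a$, a transitive $N$, and an elementary $j:M\to N$ with critical point $\kappa$, such that $j(\kappa)>\theta$ and $V_{j(\kappa)}\subseteq N$.
- $\kappa$ is *almost-hugely unfoldable* if the same holds with $N^{<j(\kappa)}\subseteq N$ in place of $V_{j(\kappa)}\subseteq N$.

Let $\mathfrak c=2^{\aleph_0}$, let $\mathbb Q$ be a poset, and let $A\subseteq\mathfrak c$. A $\mathbb Q$-name $\dot{\mathbb R}$ for a poset *resurrects* $(\mathbb Q,A)$ if every extension $V[g*h]$ by $\mathbb Q*\dot{\mathbb R}$ contains an $A^*$ with
$$(H_{\mathfrak c}^V,A)\prec(H_{\mathfrak c}^{V[g*h]},A^*).$$
Here $\mathfrak c$ is computed in the model indicated. The *boldface resurrection axiom* $\mathbf{RA}(\Gamma)$ says that every such pair with $\mathbb Q\in\Gamma$ is resurrected by some $\dot{\mathbb R}$ forced to lie in $\Gamma$. The weak axiom $\mathbf{wRA}(\Gamma)$ allows any $\dot{\mathbb R}$.

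**Theorem** (Hamkins–Johnstone [HJ2, Theorem 19]). *The following are equiconsistent over ZFC.*

1. *There is a strongly uplifting cardinal.*
2. *There is a superstrongly unfoldable cardinal.*
3. *There is an almost-hugely unfoldable cardinal.*
4. $\mathbf{RA}(\text{all})$.
5. $\mathbf{RA}(\text{proper})$.
6. $\mathbf{RA}(\text{semiproper})$.
7. $\mathbf{RA}(\text{c.c.c.})$.
8. $\mathbf{wRA}(\Gamma)+\neg\mathrm{CH}$, *where $\Gamma$ is any one of the classes of countably closed, Axiom A, proper, or semiproper posets.*

*Moreover, (1), (2) and (3) describe the same cardinals.*

### Previous proofs

For the lower bound, [HJ2] first characterizes resurrection by generic elementary embeddings, using well-founded codes for transitive models. It then uses results of [HJ1] on Martin's axiom and the size of the continuum. Downward absoluteness to $L$ is a separate theorem.

For the upper bound, [HJ2] uses three kinds of forcing:

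- the Lévy collapse, for (4);
- lottery iterations guided by a Menas function, for (5) and (6);
- an iteration guided by a Laver function, constructed under $V=\mathrm{HOD}$, for (7).

Each case identifies the resulting $H_{\mathfrak c}$ with $V_\kappa[G]$ and applies the lifting lemma for class forcing [HJ1, Lemma 17].

Minden [M], in combining resurrection with maximality principles, replaces the Menas function by lottery sums of counterexamples of least rank. This is the simplest earlier approach I know. It keeps the lifting lemma and the computation of the continuum, and it quotes the lower bound from [HJ2]. Lottery sums do not cover the c.c.c. case.

### What is new

Lemma 1 says that predicates on $V_\kappa$ can be end-extended while keeping any given local property. The end-extensions lie in the model we started from, even if the elementary extensions used to find them exist only in an outer model. This has three consequences.

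- The large cardinal equivalences, downward absoluteness to $L$, and all the lower bounds follow from the same lemma. We need no generic embeddings, no well-foundedness argument, and no proof that the new continuum is regular.
- End-extending the forcing relation gives elementarity between the generic extensions directly. This removes the class forcing lemma and the need to compute the continuum.
- One rule then works for all four classes: over $L$, force with the least counterexample. No guessing function has to be constructed first.

Section 7, which is not needed for the theorem, proves the result on the Solovay–Tennenbaum iteration.

Several ideas are borrowed. The reflection step in Lemma 1 is used in [HJ2, Theorem 3] to improve the target *cardinal*; here we apply it to the *predicates*. Elementary diagrams are used as predicates in [HJ2, Theorem 7]. Iterating minimal counterexamples goes back to Apter [A], and choosing them by $<_L$ follows Jensen's proof of $\diamondsuit$. The short arguments for $\neg$CH and regularity in Section 5 are essentially those of [HJ2]. No result of [HJ1] or [HJ2] is assumed.

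## 2. Standard background

**Local formulas.** Call a formula *local* if, provably in ZFC, it is absolute between $V$ and every $V_\gamma\models\mathrm{ZFC}$ containing its parameters.

Such a $V_\gamma$ computes power sets and its sets $H_\lambda$ correctly. So inaccessibility, satisfaction in a set structure, and statements about $H_{\mathfrak c}$ and its subsets are local. So are the c.c.c., properness and semiproperness of a poset $\mathbb Q$, which can be tested in $H_\lambda$ for $\lambda=(2^{|\mathrm{trcl}(\mathbb Q)|+\aleph_0})^+$. If $\varphi$ is local, then so is "$p\Vdash_{\mathbb P}\varphi(\vec\tau)$", because $V_\gamma[G]=V_\gamma^{V[G]}\models\mathrm{ZFC}$ for $\mathbb P\in V_\gamma$.

**Iterations.** Let $\Gamma$ be the class of all, c.c.c., proper, or semiproper posets. A *$\Gamma$-iteration* $\langle(\mathbb P_\alpha,\dot{\mathbb Q}_\alpha):\alpha<\delta\rangle$ has iterands forced to lie in $\Gamma$. It uses finite, finite, countable, or revised countable support, respectively. In the last case, as usual, each $\dot{\mathbb Q}_\alpha$ is followed by a countably closed collapse of the Boolean completion of $\mathbb P_\alpha$ to size at most $\aleph_1$. We regard $\mathbb P_\alpha$ as a complete suborder of $\mathbb P_\beta$ for $\alpha\le\beta$.

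We use two classical facts. See [J, Chapters 16 and 31] and [S, Chapters III and X], and also [F] for revised countable support.

**(I1)** For $\alpha<\delta$, the limit $\mathbb P_\delta$ factors as $\mathbb P_\alpha*\dot{\mathbb Q}_\alpha*\dot{\mathbb R}$, with $\dot{\mathbb R}$ forced to lie in $\Gamma$.

**(I2)** If $\delta$ is inaccessible and $\mathbb P_\alpha\in V_\delta$ for all $\alpha<\delta$, then $\mathbb P_\delta$ is the direct limit $\bigcup_{\alpha<\delta}\mathbb P_\alpha$ and has the $\delta$-c.c.

In the situation of (I2), nice names for bounded subsets of $\delta$ lie in $V_\delta$, so $\mathbb P_\delta$ forces $\mathfrak c\le\delta$. Each element of $H_{\mathfrak c}^{V[G]}$ is then coded by a bounded subset of $\delta$, and so lies in $V_\delta[G\cap\mathbb P_\alpha]$ for some $\alpha<\delta$. Thus:

**(I3)** In the situation of (I2), $\mathfrak c^{V[G]}\le\delta$, and every element of $H_{\mathfrak c}^{V[G]}$ has a name in $V_\delta$.

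## 3. End-extending predicates

Let $W$ be $V$ or $L$. Consider the following condition on $\kappa$.

> $(*)_W$: $\kappa$ is inaccessible in $W$, and for every $A\subseteq V_\kappa^W$ in $W$ there are arbitrarily large $\gamma$ such that, in $V$ or in some forcing extension of $V$, there is an $A^*$ with $(V_\kappa^W,A)\prec(V_\gamma^W,A^*)$.

We require neither that $\gamma$ be regular nor that $A^*$ belong to $W$. Every strongly uplifting cardinal satisfies $(*)_V$.

**Lemma 1.** *Assume $(*)_W$, and let $\varphi$ be local. Then the following holds in $W$. If $A_1,\dots,A_n\subseteq V_\kappa$ and $\varphi(\kappa,\vec A)$, then there are arbitrarily large inaccessible $\eta$ and sets $B_1,\dots,B_n\subseteq V_\eta$ such that*
$$B_i\cap V_\kappa=A_i\ \text{ for all } i,\qquad\text{and}\qquad\varphi(\eta,\vec B).$$

*Proof.* Fix $\theta\ge\kappa$. Applying $(*)_W$ to $\bigcup_i(\{i\}\times A_i)$ gives $\gamma>\theta$ and, possibly in a forcing extension,
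$$\mathcal M=(V_\kappa^W,\vec A)\prec(V_\gamma^W,\vec A^*)=\mathcal N.$$
In particular $V_\gamma^W\models\mathrm{ZFC}$. Let "$\alpha$ is good" be the following first-order formula in the language of these structures:

> $\alpha$ is inaccessible, and the intersections of the predicates with $V_\alpha$ are sets $b_1,\dots,b_n$ satisfying $\varphi(\alpha,\vec b)$.

Since $A_i^*\cap V_\kappa^W=A_i\in V_\gamma^W$, locality shows that $\kappa$ is good in $\mathcal N$. So for each $\beta<\kappa$, the structure $\mathcal N$, and hence $\mathcal M$, has a good ordinal above $\beta$. Therefore $\mathcal M$, and hence $\mathcal N$, satisfies that the good ordinals are unbounded.

Take $\eta>\theta$ good in $\mathcal N$. The sets $B_i=A_i^*\cap V_\eta^W$ are elements of $V_\gamma^W$, so they lie in $W$. By locality, $W$ satisfies that $\eta$ is inaccessible and $\varphi(\eta,\vec B)$. ∎

## 4. The three large cardinal notions

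**Proposition 2.** *If $(*)_W$ holds, then $\kappa$ is strongly uplifting and almost-hugely unfoldable in $W$.*

*Proof.* Work in $W$. Given $A\subseteq V_\kappa$, let $S\subseteq V_\kappa$ be the elementary diagram of $(V_\kappa,A)$. Apply Lemma 1 to the property "$S$ is the elementary diagram of $(V_\kappa,A)$". We get arbitrarily large inaccessible $\eta$ and structures $(V_\eta,B)$ whose elementary diagrams include $S$. This says that $(V_\kappa,A)\prec(V_\eta,B)$, so $\kappa$ is strongly uplifting.

Now let $a\in H_{\kappa^+}$, and take an inaccessible $\lambda>\kappa$. Choose an elementary submodel of $V_\lambda$ of size $\kappa$ that includes $(\kappa+1)\cup\mathrm{trcl}(\{a\})$ and is closed under ${<}\kappa$-sequences. Its transitive collapse is a $\kappa$-model $M\ni a$. Choose a bijection $e:\kappa\to M$ with $e(0)=\kappa$ and $e(\xi+1)=\xi$ for all $\xi<\kappa$, and put
$$D=\{(\psi,\xi_1,\dots,\xi_m):M\models\psi(e(\xi_1),\dots,e(\xi_m))\}.$$

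That $D$ arises in this way from some $\kappa$-model and some such bijection is a local property of $(\kappa,D)$, since the witnesses lie in $H_{\kappa^+}$. By Lemma 1 there are arbitrarily large $\eta$ and $D'\supseteq D$ arising in the same way from an $\eta$-model $N$ and a bijection $e':\eta\to N$.

Since $D\subseteq D'$, the map $j=e'\circ e^{-1}:M\to N$ is elementary. We have $j(\xi)=e'(\xi+1)=\xi$ for $\xi<\kappa$, and $j(\kappa)=e'(0)=\eta$. Finally, $N^{<\eta}\subseteq N$ because $N$ is an $\eta$-model. ∎

**Corollary 3.** *The strongly uplifting, superstrongly unfoldable, and almost-hugely unfoldable cardinals coincide.*

*Proof.* A strongly uplifting cardinal is almost-hugely unfoldable by Proposition 2.

Suppose $j:M\to N$ witnesses almost-huge unfoldability. Then $j(\kappa)$ is inaccessible in $N$. If $\beta<j(\kappa)$ and $V_\beta\subseteq N$, then $V_\beta=V_\beta^N$ has an enumeration of length less than $j(\kappa)$, so $V_{\beta+1}\subseteq N$ by closure. By induction, $V_{j(\kappa)}\subseteq N$.

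Suppose $j:M\to N$ witnesses superstrong unfoldability for $A\subseteq V_\kappa$. Then $V_\kappa\in M$, the map $j$ fixes $V_\kappa$ pointwise, and $j(V_\kappa)=V_{j(\kappa)}$. Hence $(V_\kappa,A)\prec(V_{j(\kappa)},j(A))$. So a superstrongly unfoldable cardinal satisfies $(*)_V$, and it is strongly uplifting by Proposition 2. ∎

## 5. The lower bound

**Proposition 4.** *If $\kappa$ is strongly uplifting, or if $\kappa=\mathfrak c$ and one of (4)–(8) holds, then $\kappa$ is strongly uplifting in $L$.*

*Proof.* By Proposition 2 it suffices to check $(*)_L$. If $\kappa$ is strongly uplifting, relativize $(V_\kappa,A)\prec(V_\gamma,A^*)$ to $L$. So assume that $\kappa=\mathfrak c$ and one of (4)–(8) holds.

*Axioms (5) and (6) refute CH.* Otherwise let $A\subseteq\omega_1$ list all reals in consecutive blocks of length $\omega$, and resurrect $A$ after adding a Cohen real. By elementarity, the new $H_{\mathfrak c}$ satisfies that every set is countable and that $A^*$ is a set of ordinals listing all reals. Since $\omega_1$ is preserved, the new continuum is $\omega_1^V$, and so $A^*=A$. But $A$ does not list the Cohen real.

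*The new continuum can be made arbitrarily large.* Given a cardinal $\theta\ge\kappa$ and $A\subseteq\kappa$, resurrect $(\mathbb Q,A)$ for the following $\mathbb Q$, and let $\gamma$ be the resulting continuum.

- In case (4), let $\mathbb Q=\mathrm{Coll}(\omega,\theta)$. Then $\theta$ becomes countable, so $\gamma>\theta$.
- In case (7), add $\theta^+$ Cohen reals. The whole extension is c.c.c., so $\gamma>\theta$.
- In cases (5), (6) and (8), let $\mathbb Q=\mathrm{Coll}(\omega_1,\theta)$, which belongs to all the classes concerned. In the extension, $|\theta|\le\omega_1^V<\kappa\le\gamma$ and $\gamma$ is a cardinal, so $\gamma>\theta$.

For uncountable cardinals $\lambda$, both $L_\lambda$ and its canonical enumeration in order type $\lambda$ are uniformly definable over $H_\lambda$. Coding subsets of $L_\kappa$ by subsets of $\kappa$, we conclude:

> For every $X\subseteq L_\kappa$ there are arbitrarily large $L$-cardinals $\gamma$ such that, in some forcing extension, $(L_\kappa,X)\prec(L_\gamma,X^*)$ for some $X^*$.

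*This gives $(*)_L$.* Suppose $X:\delta\to\kappa$ were cofinal with $\delta<\kappa$. Then $X^*$ would be a function with domain $\delta$ extending $X$, hence equal to $X$, and yet cofinal in $\gamma>\kappa$. So $\kappa$ is regular.

For $\delta<\kappa$, the set $\mathcal P(\delta)^L$ belongs to $L_\gamma$ for large $\gamma$ and is definable there from $\delta$. Hence it belongs to $L_\kappa$. So $\kappa$ is inaccessible in $L$, and $L_\kappa=V_\kappa^L$.

Finally, each $L_\gamma=H_\gamma^L$ above satisfies ZFC by elementarity and contains all constructible subsets of its elements. So $L_\gamma=V_\gamma^L$. ∎

## 6. The upper bound

Let $\Gamma$ be the class of all, c.c.c., proper, or semiproper posets. We first apply Lemma 1 to the forcing relation.

**Lemma 5.** *Let $\kappa$ be strongly uplifting, let $I\subseteq V_\kappa$ be a $\Gamma$-iteration of length $\kappa$, and let $\dot A$ be a $\mathbb P_\kappa$-name for a subset of $\mathfrak c$. Suppose $\chi(\kappa,I)$ holds, where $\chi$ is local.*

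*Then for arbitrarily large inaccessible $\eta$, the iteration $I$ extends to a $\Gamma$-iteration $J\subseteq V_\eta$ of length $\eta$ that satisfies $\chi(\eta,J)$ and has the following property. If $G^*\subseteq\mathbb P_\eta$ is generic and $G=G^*\cap\mathbb P_\kappa$, then*
$$(H_{\mathfrak c}^{V[G]},\dot A_G)\prec(H_{\mathfrak c}^{V[G^*]},A^*)\quad\text{for some }A^*\in V[G^*].$$

*Proof.* By (I3) we may replace $\dot A$ with $\{(\check\xi,p):\xi<\kappa,\ p\Vdash\check\xi\in\dot A\}$, so assume $\dot A\subseteq V_\kappa$. Let $F$ be the set of tuples $(p,\psi,\vec\tau)\in V_\kappa$, consisting of a condition, a formula and finitely many $\mathbb P_\kappa$-names, such that
$$p\Vdash\text{“}\,\vec\tau\in H_{\mathfrak c}\ \text{ and }\ (H_{\mathfrak c},\dot A)\models\psi(\vec\tau)\,\text{”}.$$

The following is a local property of $(\kappa,I,\dot A,F)$: "$I$ is a $\Gamma$-iteration of length $\kappa$ satisfying $\chi$, $\dot A$ names a subset of $\mathfrak c$, and $F$ is the set just defined". Lemma 1 gives $(\eta,J,\dot B,F^*)$ with the same property, where $\eta$ is an arbitrarily large inaccessible, $I\subseteq J$ and $F\subseteq F^*$.

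Put $A^*=\dot B_{G^*}$, and suppose $(H_{\mathfrak c}^{V[G]},\dot A_G)\models\psi(\vec x)$. By (I3), $\vec x=\vec\tau_G$ for some $\mathbb P_\kappa$-names $\vec\tau$ in $V_\kappa$. So $(p,\psi,\vec\tau)\in F\subseteq F^*$ for some $p\in G\subseteq G^*$. Since $\vec\tau_{G^*}=\vec\tau_G$, it follows that $\vec x\in H_{\mathfrak c}^{V[G^*]}$ and $(H_{\mathfrak c}^{V[G^*]},A^*)\models\psi(\vec x)$. ∎

**Proposition 6.** *If $V=L$ and $\kappa$ is strongly uplifting, then $\mathbf{RA}(\Gamma)$ holds in some forcing extension.*

*Proof.* Call a pair of $\mathbb P$-names $(\dot{\mathbb Q},\dot A)$ *$\mathbb P$-bad* if every condition forces it to be a counterexample to $\mathbf{RA}(\Gamma)$. By the maximum principle, if there is no $\mathbb P$-bad pair, then some condition of $\mathbb P$ forces $\mathbf{RA}(\Gamma)$.

For inaccessible $\delta$, let $I_\delta\subseteq V_\delta$ be the $\Gamma$-iteration of length $\delta$ obtained by running the following recursion **inside $V_\delta$**:

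> $\dot{\mathbb Q}_\alpha$ is the first component of the $<_L$-least $\mathbb P_\alpha$-bad pair, and is trivial if there is no such pair.

This is also a $\Gamma$-iteration in $V$, since membership in $\Gamma$ is local and $V_\delta$ computes the limit stages correctly. The formula "$I=I_\delta$" is local in $(\delta,I)$, since it refers only to satisfaction in $V_\delta$.

Let $\mathbb P$ be the limit of $I_\kappa$. We show that there is no $\mathbb P$-bad pair. Suppose otherwise, and let $(\dot{\mathbb Q},\dot A)$ be the $<_L$-least one.

*For all sufficiently large inaccessible $\eta$, the model $V_\eta$ agrees that $(\dot{\mathbb Q},\dot A)$ is the least $\mathbb P$-bad pair.* Indeed, a pair $(\dot{\mathbb Q}',\dot A')$ fails to be bad exactly when it has a witness, meaning a condition $p$ and a name $\sigma$ such that $p$ forces:

> $\dot{\mathbb Q}'\notin\Gamma$, or $\dot A'\not\subseteq\mathfrak c$, or $\sigma$ is a $\dot{\mathbb Q}'$-name for a member of $\Gamma$ and resurrects $(\dot{\mathbb Q}',\dot A')$.

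Being a witness is local. The pair $(\dot{\mathbb Q},\dot A)$ has no witness, and each of the set-many earlier pairs has one. Since $<_L$ is absolute to $V_\eta=L_\eta$, it suffices that $V_\eta$ contain $\mathbb P$, all these pairs, and a witness for each earlier pair.

Apply Lemma 5 to $I_\kappa$ and $\dot A$, with $\chi(\delta,I)$ the formula "$I=I_\delta$", and take $\eta$ this large. The iteration $J$ we obtain is $I_\eta$, and it extends $I_\kappa$. Its first $\kappa$ stages therefore yield $\mathbb P$, and its iterand at stage $\kappa$ is $\dot{\mathbb Q}$. By (I1), its limit factors as
$$\mathbb P*\dot{\mathbb Q}*\dot{\mathbb R},$$
with $\dot{\mathbb R}$ forced to lie in $\Gamma$. The conclusion of Lemma 5 now says that in any extension $V[G]$ by $\mathbb P$, the tail $\dot{\mathbb R}$ resurrects $(\dot{\mathbb Q}_G,\dot A_G)$. This contradicts badness. ∎

**Proof of the Theorem.** Statements (1)–(3) describe the same cardinals by Corollary 3. By Proposition 4, each of (1)–(8) implies that $L$ has a strongly uplifting cardinal. From such a cardinal, Proposition 6 gives forcing extensions of $L$ satisfying (4), (5), (6) and (7), respectively. Finally, (6) implies every theory in (8): it refutes CH, as shown in Section 5, and countably closed, Axiom A and proper posets are semiproper. ∎

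## 7. Complement: the Solovay–Tennenbaum iteration

Forcing over $L$ is all that the theorem requires. The constructions in [HJ2] for (4)–(6) also work over other ground models. Their construction for (7) needs a Laver function, whose existence in general is left open there [HJ2, Question 12]. We show that no such function is needed.

Call a c.c.c.-iteration $I\subseteq V_\delta$ of inaccessible length $\delta$ *exhaustive* if for every $\beta<\delta$ and every $\mathbb P_\beta$-name $\dot{\mathbb Q}\in V_\delta$ for a poset, there is $\alpha\in[\beta,\delta)$ such that
$$\Vdash_{\mathbb P_\alpha}\text{“if }\dot{\mathbb Q}\text{ is c.c.c., then }\dot{\mathbb Q}_\alpha=\dot{\mathbb Q}\text{”}.$$
This is a local property. Ordinary bookkeeping produces such iterations, and by the Solovay–Tennenbaum argument they force $\mathrm{MA}+\mathfrak c=\delta$. We also use the standard fact that under $\mathrm{MA}_{\aleph_1}$, the product of two c.c.c. posets is c.c.c. For both facts see [J, Chapter 16].

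**Proposition 7.** *If $\kappa$ is strongly uplifting, then every exhaustive iteration of length $\kappa$ forces $\mathbf{RA}(\text{c.c.c.})$.*

*Proof.* Let $G\subseteq\mathbb P_\kappa$ be generic. In $V[G]$, let $\mathbb Q=\dot{\mathbb Q}_G$ be c.c.c. and let $A=\dot A_G\subseteq\mathfrak c$. Apply Lemma 5 to $\dot A$ to extend the iteration to an exhaustive one of length $\eta$, with $\dot{\mathbb Q}\in V_\eta$. Let $\alpha\in[\kappa,\eta)$ be a stage that exhaustiveness provides for $\dot{\mathbb Q}$.

In $V[G]$, the quotient $\mathbb S=\mathbb P_\alpha/G$ is c.c.c. and $\mathrm{MA}_{\aleph_1}$ holds, so $\mathbb S\times\mathbb Q$ is c.c.c. Thus each factor remains c.c.c. after forcing with the other. In particular, $\mathbb Q$ is the iterand at stage $\alpha$. Writing $\dot{\mathbb T}$ for the c.c.c. tail after that stage, we have forcing equivalences
$$\mathbb P_\eta/G\ \simeq\ (\mathbb S\times\mathbb Q)*\dot{\mathbb T}\ \simeq\ \mathbb Q*(\check{\mathbb S}*\dot{\mathbb T}).$$
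The poset $\check{\mathbb S}*\dot{\mathbb T}$ is forced by $\mathbb Q$ to be c.c.c., and by Lemma 5 it resurrects $(\mathbb Q,A)$. ∎
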